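# Semi-classical limit for quantum quenches in the O(3) rotor chain with the exact S-matrix

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the order-parameter correlator of the O(3) quantum rotor chain after a quench from a weakly squeezed pair state. At large fixed coupling, we prove that on the scale of the mean free time it converges to the vacuum propagator times a relaxation function. This function is a Poisson average of products of the exact two-body S-matrix, and neither integrability nor reflective scattering is assumed. Evangelisti's formula follows as a limit, with an error bound, when the pairs conserve $L^z$. For general pairs that formula fails and we give its replacement. We also obtain a collisional frequency shift that reflective scattering misses.

## 1. Introduction

A weak quench in a gapped chain produces a dilute gas of quasi-particles, emitted in pairs of opposite momenta [1]. The semi-classical method of Sachdev, Young and Damle [2,3] replaces such a gas by classical world lines. It was applied to quenches in the Ising chain by Rieger and Iglói [4], in the O(3) model by Evangelisti [5], and in the sine-Gordon model by Kormos and Zaránd [6]. The main result of [5] is a closed formula for the relaxation of the order-parameter correlator. It rests on three assumptions:

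- the quantum state can be replaced by a random gas;
- spins are classical labels;
- every collision is a perfect reflection.

Moca, Kormos and Zaránd [7] dropped the last two by letting quantum spins scatter with the full S-matrix along classical lines. Werner et al. [8] found numerically that this hybrid method describes quenches in the spin-1 chain, while the reflective one does not. The hybrid method is still a postulate. Other analytical treatments use integrability [9–11] or heuristic wave-packet arguments [12]. Rigorous scattering results concern a fixed number of particles above the vacuum [13–15].

Here we remove all three assumptions. Starting from the Schrödinger dynamics of the rotor chain, we prove that the hybrid picture gives the exact small-quench limit of the correlator, for any finite number of mean free times. The picture is due to [7]. What is new is its derivation, to our knowledge the first for a quench in an interacting chain without integrability, and the formulas obtained from it.

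Section 2 defines the model and section 3 states the results. Section 4 proves the limit and section 5 evaluates it. The appendices treat the one- and two-particle problems.

## 2. The model

In units $Jg=1$, the rotor Hamiltonian of [5] is

$$H=\tfrac12\sum_x L_x^2-\lambda\sum_x n_x\cdot n_{x+1},\qquad \lambda=1/g. \tag{1}$$

We subtract the ground-state energy and write $U(t)=e^{-iHt}$ and $O(t)=U(-t)OU(t)$. An operator is *almost local* if operators supported within distance $d$ of the origin approximate it in norm to $O(d^{-n})$ for every $n$. Its translates are denoted $O_x$.

Let $b^\dagger_{x,a}$ raise site $x$ from $l=0$ to the $l=1$ state $a$. Let $\mathcal F_N$ be spanned by the states with $N$ such triplets. We describe $\mathcal F_2$ by functions of $x_1<x_2$ with values in $\mathbb C^3\otimes\mathbb C^3$, extended antisymmetrically in the positions.

Fix $0<k_0<k_1<\pi/2$. The following is proved in appendix A.

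**Proposition 1.** *For $g\ge g_0(k_1)$ there is a change of frame that preserves almost locality and the symmetries of (1), and turns the ground state into the product $\Omega$ of $l=0$ states. In this frame:*

*(a) If $O$ is supported in $Y$, then $O(t)$ is within $C_n\|O\||Y|(1+|t|)d^{-n}$ of an operator supported within distance $v_*|t|+d$ of $Y$.*

*(b) The spectrum of $H$ lies in $\{0\}\cup[0.9,1.1]\cup[1.8,2.2]\cup[2.7,\infty)$. The first three spectral subspaces are $\mathbb C\Omega$, $\mathcal F_1$ and $\mathcal F_2$. On $\mathcal F_1$, $H$ is a smooth even function $\epsilon(k)$, and $v_k=\epsilon'(k)$ increases strictly on $[-k_1,k_1]$.*

*(c) Let $H_0$ be the sum of the one-particle energies. On $\mathcal F_2$, the matrix elements of $V=H-H_0$ decay faster than any power of the diameter of the four sites involved. At total momentum $|p|\le2k_1$, the wave operators $W_\pm(p)$ are unitary and strongly continuous in $p$. The operator $W_+^\dagger W_-$ multiplies by a continuous unitary matrix $\sigma(p,q)$, where $q\in(0,\pi)$ is the relative momentum, and $\|\sigma-1\|\le Cg^{-1/2}\sin q$.*

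Let $P$ exchange two spins. If particles are labelled by their momenta $k>k'$, the S-matrix is

$$S(k,k')=S(k',k)=-P\,\sigma\big(k+k',\tfrac{k-k'}2\big). \tag{2}$$

Perfect reflection means $S=-P$.

**The initial state.** Let $B$ be almost local with energy transfer in $[1.5,2.5]$, so that $B\Omega\in\mathcal F_2$. We take

$$\psi=e^{G}\Omega,\qquad G=\sqrt\eta\sum_{-\ell\le\eta x<\ell}(B_x-B_x^\dagger), \tag{3}$$

and write $\langle\cdot\rangle_\eta$ for expectation values in the limit $\ell\to\infty$. This is a normalized lattice version of the squeezed state of [5].

Let $\beta(p)$ be the component of $B\Omega$ with total momentum $p$. The pair amplitude $K^{ab}(q)$ is the outgoing wave function

$$\big(W_+(0)^\dagger\beta(0)\big)(r)=\int_0^\pi\frac{dq}{2\pi}K(q)\,(e^{iqr}-e^{-iqr}),\qquad r=x_2-x_1 .$$

We assume $K\neq0$ and $K(q)=0$ for $q>k_0$. Time averages of the operators $b^\dagger_{0,a}b^\dagger_{r,b}$ produce an $L^2$-dense set of such amplitudes. Put

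$$f_q=\sum_{a,b}|K^{ab}(|q|)|^2,\qquad \rho=\int_0^{k_0}\frac{dq}{2\pi}f_q .$$

The density of pairs is $\eta\rho$ to leading order.

**The correlator.** For a unit vector $e\in\mathbb C^3$, define

$$Z_x^\dagger=\int dt\,h(t)\,(e\cdot n_x)(t).$$

Here $\int h(t)e^{i\omega t}dt$ is smooth, equals 1 on $[0.9,1.1]$ and vanishes outside $[0.8,1.2]$. This filter selects the one-magnon line, and is the precise form of the truncation $n^z\propto Z+Z^\dagger$ in [5]. The operator $n^z$ corresponds to $e=|0\rangle$, the triplet with $L^z=0$.

The vector $Z_0^\dagger\Omega$ has wave function $z(k)e$, and $D(k)=|z(k)|^2$ is the quasi-particle residue. We study the distribution

$$C_\eta(k;t_1,t_2)=\sum_xe^{-ikx}\langle Z_x(t_2)Z_0^\dagger(t_1)\rangle_\eta .$$

## 3. Summary and discussion of the results

Fix $0<\tau_1<\tau_2$, and put $\tau=\tau_2-\tau_1$ and $T=\tau_1+\tau_2$. Draw points $(X_\nu,q_\nu)$ from a Poisson process on $[-\ell,\ell]\times(0,k_0)$ with intensity $f_q\,dX\,dq/2\pi$.

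Each point emits the two lines $X_\nu\mp v_{q_\nu}s$, $s\geq0$, whose spins start in the state $K(q_\nu)/\sqrt{f_{q_\nu}}$. Call the product of these states $\chi$. Add a *probe* line $v_k(s-\tau_1)$ for $\tau_1\le s\le\tau_2$.

Let $\mathcal S$ be the time-ordered product of the matrices (2) over the crossings of pair lines up to time $\tau_2$. Let $\mathcal S'$ be the same product with the crossings of the probe included. Define

$$\mathcal A=\langle e\otimes\mathcal S\chi,\ \mathcal S'(e\otimes\chi)\rangle,\qquad R(k;\tau_1,\tau_2)=\mathbb E\,\mathcal A. \tag{4}$$

Since $|\mathcal A|\le1$, the expansion of $R$ in the number of pairs converges at all times.

Let $\bar v=v_{k_0}$. Lines can leave the cone $|X|\le\bar v(2\tau_2-s)$ but cannot enter it, and the probe stays inside. The crossings outside the cone can therefore be moved to the end of both products, where they cancel. Thus $R$ is independent of $\ell$ once $\ell\ge2\bar v\tau_2$.

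**Theorem 1.** *Let $g\ge g_0(k_1)$ and $t_i=\tau_i/\eta$. For every smooth $F$ supported in $(-k_0,k_0)$,*

$$\lim_{\eta\to0}\int\frac{dk}{2\pi}F(k)\,e^{i\epsilon(k)(t_2-t_1)}C_\eta(k;t_1,t_2)=\int\frac{dk}{2\pi}F(k)D(k)R(k;\tau_1,\tau_2). \tag{5}$$

This is the factorization $C=C_{\rm propag}R$ of [5] in momentum space, with the distance replaced by $v_k(t_2-t_1)$. The matrix $S$ need not obey the Yang–Baxter equation.

**Corollary 1 (singlet pairs).** *If $K$ is a singlet, then $R=1-\Gamma(k)\tau+o(\tau)$ as $\tau\to0$, where*

$$\Gamma(k)=\int_{-k_0}^{k_0}\frac{dq}{2\pi}f_q|v_k-v_q|\Big(1-\tfrac19\operatorname{Tr}S(k,q)\Big), \tag{6}$$

$$\operatorname{Im}\Gamma(k)=\frac{2}{405g^2}\int_{-k_0}^{k_0}\frac{dq}{2\pi}f_q\sin^2\!\tfrac{k-q}2\,\Big[113+160\cos(k+q)+O(g^{-1/2})\Big]. \tag{7}$$

Thus $\operatorname{Im}\Gamma(0)>0$ for all large $g$, and the magnon frequency is shifted. The relaxation function of [5] is real, so it is not exact at these couplings even for the O(3)-symmetric quench.

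**Corollary 2 (polarized pairs).** *Let $K\propto|{+}{+}\rangle$ and $e=|{+}\rangle$. Let $\zeta_q$ be the eigenvalue of $S(k,q)$ for total spin 2. At all times,*

$$\ln R=\tau\int_{-k_0}^{k_0}\frac{dq}{2\pi}f_q|v_k-v_q|(\zeta_q-1)+\int_0^{k_0}\frac{dq}{2\pi}f_q\,(|v_k|\tau-v_qT)_+(\zeta_q-1)(\zeta_{-q}-1). \tag{8}$$

Setting $\zeta=-1$ gives the Ising relaxation function of [5].

For the reflective limit take $e=|0\rangle$. Let $\bar K$ be the entrywise conjugate of the $3\times3$ matrix $K$, and define

$$(\mathsf M,\ \mathsf Q,\ \mathsf Q')=\frac1\rho\int_0^{k_0}\frac{dq}{2\pi}\big(\bar KK,\ K^\dagger K,\ \bar KK^{\mathsf T}\big),\qquad N_\pm=\tau\int_{-k_0}^{k_0}\frac{dq}{2\pi}f_q\,[\pm(v_k-v_q)]_+ .$$

**Theorem 2.** *Let $R_0$ be (4) with $S=-P$, and let $N=\rho\bar v\tau_2$. Then*

$$|R-R_0|\le C\,g^{-1/2}k_0\,(N+N^2), \tag{9}$$

*where $C$ depends only on $k_1$. As $\tau_1\to\infty$ at fixed $\tau$,*

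$$R_0\to\int_{-\pi}^{\pi}\frac{d\phi}{2\pi}\,e^{N_+(e^{-i\phi}-1)+N_-(e^{i\phi}-1)}\operatorname{Re}\Big[(1-e^{i\phi}\mathsf Q)(1-e^{2i\phi}\mathsf M)^{-1}(1-e^{i\phi}\mathsf Q')\Big]_{00}. \tag{10}$$

*If $\mathsf M$ has spectral radius one, the last factor is understood by Abel summation.*

Suppose $K^{0a}=K^{a0}=0$ for $a\ne0$, as holds when pairs carry $L^z=0$. The three matrices then act on $|0\rangle$ as the probability $P^{00}$ of [5], and (10) is Evangelisti's formula.

For general $K$ that formula fails, although it was stated for all pair states. Take $K\propto\mathbf a\otimes\mathbf a$, where $\mathbf a$ is a real unit vector at angle $\alpha$ to the $z$ axis. In (10), a net number $n\ne0$ of probe crossings has weight $(-1)^n\cos^2\alpha$. In [5] it has weight $(-1)^n\cos^{2|n|}\alpha$. Classical spin labels lose the coherence between the components of $\mathbf a$.

## 4. The semi-classical limit

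We now prove Theorem 1. The symbol $\simeq$ means equality up to a vector whose norm vanishes as $\eta\to0$, all other parameters being fixed. A family of wave functions is *concentrated* in a closed set of momenta, or of rescaled positions $\eta x$, if its weight outside any neighbourhood of that set tends to zero.

Multiplication by a continuous function of the momenta preserves concentration, because it is a norm limit of finite-range convolutions.

For $\Phi\in\ell^2(\mathbb Z;\mathbb C^3)^{\otimes N}$ put

$$J\Phi=\sum\Phi(x_1a_1,\dots,x_Na_N)\,b^\dagger_{x_1,a_1}\cdots b^\dagger_{x_N,a_N}\Omega .$$

Then $\|J\|\le\sqrt{N!}$. For functions that vanish at coinciding positions, $\langle J\Phi,J\Phi'\rangle=\sum_\pi\langle\Phi,\pi\Phi'\rangle$, summed over permutations of the particles. For $N=2$ we write $\Phi^\wedge(x_1,x_2)=\Phi(x_1,x_2)-\Phi(x_2,x_1)$, with the spin indices left in place.

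### 4.1. Three consequences of locality

**Lemma 1.** *Let $t=O(1/\eta)$. Take finitely many intervals of length $O(1/\eta)$, at mutual distances at least $2v_*|t|+d/\eta$ with $d>0$. Consider states with one or two particles in each interval and none elsewhere. On these, $U(t)$ is the tensor product of the one- and two-particle evolutions, up to $O(\eta^\infty)$ in norm.*

*Proof.* A basis state is $O_1\cdots O_m\Omega$, where $O_i$ is a product of at most two $b^\dagger$ in the $i$th interval. It evolves into $O_1(-t)\cdots O_m(-t)\Omega$. By Proposition 1(a), the $O_i(-t)$ can be replaced, with error $O(\eta^\infty)$, by operators $\tilde O_i$ with disjoint supports. As $\Omega$ is a product, the result is $\bigotimes_i\tilde O_i\Omega$, and $\tilde O_i\Omega=U(t)O_i\Omega+O(\eta^\infty)$. There are only polynomially many basis states in $1/\eta$. ∎

The next lemma uses an argument of Buchholz [16]. Let $\Pi_E$ be the projection on energies at most $E$.

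**Lemma 2.** *Let $O$ be almost local with energy transfer in $[\frac12,\frac52]$, and let $A=\sum_x\alpha_xO_x$ with $\alpha\in\ell^1$. Then*

$$\|A\Pi_E\|+\|A^\dagger\Pi_E\|\le C\|\alpha\|_2\sqrt{1+E},\qquad\|A\Psi\|\le C\|\alpha\|_2\|(1+H)\Psi\| .$$

*Proof.* Almost locality gives $\kappa:=\|[A^\dagger,A]\|\le C\|\alpha\|_2^2$. Since $A^\dagger$ lowers the energy by at least $\frac12$,

$$\|A^\dagger\Pi_E\|^2\le\|A\Pi_{E-1/2}\|^2\le\|A^\dagger\Pi_{E-1/2}\|^2+\kappa .$$

Iteration gives the first bound. A dyadic decomposition of $\Psi$ in energy gives the second. ∎

**Lemma 3.** *Let $\Phi$ be a bounded family of two-particle functions, possibly with spectator variables. Suppose it is concentrated in $\eta(x_2-x_1)\ge d>0$, and in a compact set of momenta $k\ne k'$ in $(-k_1,k_1)$. Then $J\Phi\simeq W_-\Phi^\wedge$ if $k>k'$, and $J\Phi\simeq W_+\Phi^\wedge$ if $k<k'$.*

*Proof.* Up to $o(1)$, we may project on $x_2-x_1\ge d/2\eta$ and then apply a smooth momentum cut-off. Under free evolution the particles separate towards the past in the first case, and towards the future in the second. Non-stationary phase in the relative momentum and the decay of $V$ give, in that time direction,

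$$\|Ve^{-iH_0t'}\Phi^\wedge\|\le C(|t'|+1/\eta)^{-2}.$$

The integral over $t'$ is $O(\eta)$, and it bounds $\|(W_\mp-1)\Phi^\wedge\|$. These are operator-norm estimates, so spectators are harmless. ∎

Suppose $k>k'$, and that $e^{-iH_0t}\Phi$ is concentrated in $\eta(x_1-x_2)\ge d$. We have $U(t)W_-=W_+e^{-iH_0t}\sigma$. Apply Lemma 3 before the collision and, with the two labels exchanged, after it. The exchange produces the factor $-P$ of (2), so

$$U(t)J\Phi\simeq Je^{-iH_0t}S\Phi. \tag{11}$$

### 4.2. From the quantum state to Poisson pairs

Let $t=t_2-t_1$. Choose a real smooth $F_2$, supported in $(-k_0,k_0)$ and equal to 1 on the support of $F$. Define $A_1$ and $A_2$ as $\sum_x\alpha_xZ_x^\dagger$, where $\alpha$ has Fourier transform $F$ and $F_2e^{-i\epsilon t}$ respectively. Put $u_1=zFe$ and $u_2=zF_2e$.

By translation invariance, the integral on the left of (5) is $I_\eta=\langle A_2^\dagger(t_2)A_1(t_1)\rangle_\eta$. This observable has norm $O(1/\eta)$, and up to $O(\eta^\infty)$ it is supported in a bounded range of $\eta x$. The Lieb–Robinson bound for the flow generated by $G$ [20] therefore lets us fix a large finite $\ell$:

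$$I_\eta=\langle A_2U(t_2)\psi,\ U(t)A_1U(t_1)\psi\rangle+O(\eta^\infty). \tag{12}$$

The commutator $G'=[H,G]$ is a sum of the same kind as $G$, because $[H,B]$ is a time average of $B$. Hence $\|G'\Omega\|$ and $\|[G',G]\|$ are bounded uniformly in $\eta$. The identity $H\psi=\int_0^1e^{(1-s)G}G'e^{sG}\Omega\,ds$ then bounds $\|H\psi\|$. By Lemma 2,

$$\sup_\eta\|A_2U(t_2)\psi\|<\infty. \tag{13}$$

Divide $[-\ell,\ell)$ into cells $I_j$ of length $\delta$, and write $G=\sum_jG_j$ accordingly. In the total-momentum representation,

$$\xi_j:=G_j\Omega=\theta_j(p)\beta(p),\qquad\theta_j(p)=\sqrt\eta\sum_{\eta x\in I_j}e^{-ipx}.$$

The weight of $\theta_j$ in $|p|>\sqrt\eta$ tends to zero. By Parseval's identity, for bounded $y$ continuous at zero,

$$\int\frac{dp}{2\pi}\,\bar\theta_{j'}\theta_j\,y(p)\to\begin{cases}\delta\,y(0)&j=j',\\0&j\neq j'.\end{cases} \tag{14}$$

In particular $\|\xi_j\|^2\to\rho\delta$.

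Drop the terms of $G_j$ within $\eta^{-1/4}$ sites of the ends of its cell, and truncate the others to that radius. This changes $G_j$ by $O(\eta^{1/4})$ in norm and makes the supports disjoint. Hence $\psi\simeq\bigotimes_je^{G_j}\Omega$.

Lemma 2 gives $\|G_j^2\Omega\|\le C\delta$, and so $\langle\Omega,|G_j|^3\Omega\rangle\le C\delta^{3/2}$. Taylor's formula yields

$$\langle\Omega+\xi_j,\ e^{G_j}\Omega\rangle=1+\tfrac12\|\xi_j\|^2+O(\delta^{3/2}).$$

Multiplying over the $2\ell/\delta$ cells, we obtain

$$\limsup_{\eta\to0}\Big\|\psi-\mathcal N\bigotimes_j(\Omega+\xi_j)\Big\|=O(\delta^{1/4}),\qquad\mathcal N=(1+\rho\delta)^{-\ell/\delta}. \tag{15}$$

This step is a norm version of the quantum central limit theorem [17].

Next divide $(0,k_0)$ into intervals $c$ of length at most $\delta$. For momenta $k,k'=p/2\mp q$, define

$$\varphi_{j,c}=\theta_j(p)\,1_{|p|\le\sqrt\eta}\,K(q)1_c(q),\qquad\xi_{j,c}=W_+\varphi_{j,c}^\wedge .$$

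Strong continuity of $W_+$ gives $\xi_j\simeq\sum_c\xi_{j,c}$. It also shows that $\xi_{j,c}$ is, up to $o(1)$, $\theta_j$ times a fixed square-summable function of $r$. Both particles of $\xi_{j,c}$ are therefore concentrated in $I_j$.

Expanding (15) gives a sum $\mathcal N\sum_{\mathbf c}\psi_{\mathbf c}$. Here $\mathbf c=\{(j_\nu,c_\nu)\}_{\nu=1}^M$ has distinct $j_\nu$, and $\psi_{\mathbf c}=\bigotimes_\nu\xi_{j_\nu,c_\nu}$. The terms are asymptotically orthogonal, and

$$\mathcal N^2\|\psi_{\mathbf c}\|^2\to\mathcal N^2\prod_\nu\Big(\delta\int_{c_\nu}\frac{dq}{2\pi}f_q\Big). \tag{16}$$

Up to a factor $1+O(\delta)$, this is the Poisson probability of the cell $\mathbf c$.

### 4.3. Propagation along the lines

Call a configuration of pairs and probe *generic* if:

- the birth points are distinct;
- the numbers $q_\nu$ and $|k|$ are distinct and non-zero;
- the crossing times differ from each other and from $\tau_1$ and $\tau_2$.

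Almost every configuration is generic. Divide the probe momenta into the intervals $c_0=\pm c$, and put $\Phi_{\mathbf c}=\bigotimes_\nu\varphi_{j_\nu,c_\nu}$. We regard the products of S-matrices as multiplication operators in the momenta, and write $\mathcal S_1$ for the part of $\mathcal S$ before $\tau_1$.

**Lemma 4.** *Fix a generic configuration. For small enough $\delta$, the cell $(\mathbf c,c_0)$ containing it satisfies*

$$U(t_1)\psi_{\mathbf c}\simeq Je^{-iH_0t_1}\mathcal S_1\Phi_{\mathbf c},\qquad U(t_2)\psi_{\mathbf c}\simeq Je^{-iH_0t_2}\mathcal S\Phi_{\mathbf c}, \tag{17}$$

$$U(t)J\big(1_{c_0}u_1\otimes e^{-iH_0t_1}\mathcal S_1\Phi_{\mathbf c}\big)\simeq Je^{-iH_0t_2}\mathcal S'\big(e^{i\epsilon t_1}1_{c_0}u_1\otimes\Phi_{\mathbf c}\big). \tag{18}$$

*At $t_1$ and $t_2$ all the particles, including the probe, are concentrated at positive rescaled distances from each other.*

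*Proof.* Approximate $K1_c$ and $1_{c_0}u_1$ in $L^2$ by smooth functions supported in their intervals, and smooth the cut-off in $p$. Non-stationary phase shows that each freely evolved particle is concentrated within $O(\delta)$ of its line. Products of S-matrices preserve this property, being continuous multipliers.

Surround $s=0$ and each crossing time by a short time window. Genericity lets us choose the windows so short that Lemma 1 applies. The clusters are the newly born pairs in the first window, and the two crossing lines and the remaining single lines in the others.

Outside the windows the lines keep a positive distance from each other. We can thus divide the remaining time into finitely many steps in which Lemma 1 applies to single lines. Finally, take $\delta$ small compared with all these distances and with the gaps between momenta.

In the first window each pair evolves as

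$$U(t')\xi_{j,c}=W_+(e^{-iH_0t'}\varphi_{j,c})^\wedge\simeq Je^{-iH_0t'}\varphi_{j,c},$$

by Lemma 3. In a crossing window, (11) inserts one S-matrix. Single lines evolve freely. There are finitely many steps, each with error $o(1)$. ∎

### 4.4. The average

Fix $M_0$. Call $(\mathbf c,c_0)$ *good* if:

- $M\le M_0$ and the conclusions of Lemma 4 hold;
- the intervals $c_\nu$ and $|c_0|$ are distinct;
- all configurations in the cell have the same sequence of crossings.

Call $\mathbf c$ good if $(\mathbf c,c_0)$ is good for some $c_0$. By Lemma 4 and dominated convergence, the measure of the bad cells with $M\le M_0$ vanishes as $\delta\to0$.

Let $\Psi$ be $\mathcal N$ times the sum over good $\mathbf c$ of the second vector in (17). Let $\Xi$ be $\mathcal N$ times the sum over good $(\mathbf c,c_0)$ of the right side of (18). In each term we restrict the positions to a small neighbourhood of the set where they are concentrated, which costs $o(1)$.

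The operator $A_1$ is almost local and independent of $\eta$. Hence $A_1J\Phi\simeq J(u_1\otimes\Phi)$ whenever $\Phi$ is concentrated away from the origin. The terms obtained from different good $\mathbf c$ and different $c_0$ remain asymptotically orthogonal. By (15)–(18), after $\eta\to0$ and then $\delta\to0$,

$$\|U(t_2)\psi-\Psi\|+\|U(t)A_1U(t_1)\psi-\Xi\|\le C\,\mathrm{Prob}(M>M_0)^{1/2}. \tag{19}$$

The energy transfer of $Z_x$ implies $Z_x\Omega=0$, and that $Z_xb^\dagger_{y,a}\Omega$ is a multiple of $\Omega$. In $\Xi$ the particles are a distance of order $1/\eta$ apart, so each $Z_x$ meets at most one of them, up to $O(\eta^\infty)$. Therefore

$$A_2^\dagger\Xi=\mathfrak a\,\Xi+O(\eta^\infty),$$

where $\mathfrak a$ is the linear combination of the $b_{y,a}$ that annihilates the wave function $e^{-i\epsilon t}u_2$. The Cauchy–Schwarz inequality gives $\|\mathfrak a\Xi\|\le C\sqrt{M_0+1}$. Together with (12), (13) and (19), this shows that in the same limit

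$$|I_\eta-\langle\Psi,\mathfrak a\Xi\rangle|\le C\big[(M_0+1)\,\mathrm{Prob}(M>M_0)\big]^{1/2}. \tag{20}$$

In $\langle\Psi,\mathfrak a\Xi\rangle$, one particle of $\Xi$ is annihilated and the rest are matched with those of $\Psi$ by a permutation. A term survives as $\eta\to0$ only if matched particles have the same signed momentum interval.

In $\Psi$ these intervals come in opposite pairs, whereas the interval of the probe has no partner. So the annihilated particle must be the probe, and pairs must be matched with pairs. The free phases then cancel. Finally, (14) forces the position cells to agree and sets each total pair momentum to zero. We are left with

$$\langle\Psi,\mathfrak a\Xi\rangle\to\mathcal N^2\sum_{\text{good}}\int_{c_0}\frac{dk}{2\pi}F(k)D(k)\prod_\nu\Big(\delta\int_{c_\nu}\frac{dq_\nu}{2\pi}f_{q_\nu}\Big)\mathcal A .$$

Within a good cell $\mathcal A$ does not depend on the birth points. As $\delta\to0$, the sum therefore tends to $\int\frac{dk}{2\pi}FD\,\mathbb E[\mathcal A1_{M\le M_0}]$. Letting $M_0\to\infty$ in (20) proves Theorem 1. ∎

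## 5. Evaluation of the relaxation function

### 5.1. Singlet and polarized pairs

Consider a pair with momentum $q$. Each of its lines crosses the probe when the birth point lies in a certain interval. The two intervals have lengths $|v_k\mp v_q|\tau$, and their overlap has length $(|v_k|\tau-v_qT)_+$.

For polarized pairs all spins stay in $|{+}\rangle$, so $\mathcal A$ is the product of the phases $\zeta$ over the probe crossings. The Poisson identity $\mathbb E\prod_\nu y_\nu=\exp\int(y-1)$, with the integral taken against the intensity, gives (8).

For singlet pairs, two or more probe crossings have probability $o(\tau)$, and no crossing gives $\mathcal A=1$. If there is exactly one, the later S-matrices cancel. The background is a total singlet, so the crossing spin is maximally mixed. Rotation invariance then gives $\mathcal A=\frac19\operatorname{Tr}S$. This proves (6), and (7) follows from appendix B.

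### 5.2. Reflective scattering

The cone of section 3 has area $3\bar v\tau_2^2$, and the density of crossings is at most $4\rho^2\bar v$. On average there are thus at most $12N^2$ background crossings in the cone, and at most $4N$ probe crossings. Replacing the S-matrices by $-P$ one at a time, and using Proposition 1(c), proves (9).

For $S=-P$ the spatial order of the spins is frozen, and $\mathcal A$ is the expectation value of a shift, as in the impenetrable gas [18]. Number the spins so that $2\nu-1$ and $2\nu$ belong to pair $\nu$, with $\nu=1$ the first pair born to the right of the origin. Let $m_i$ be the number of the spin just to the left of the probe at time $\tau_i$. Then $n=m_2-m_1$ is the net number of lines that cross the probe from its right.

For $n>0$, $(-1)^n\mathcal A$ is the expectation value in $\chi$ of the map

$$|s_1\dots s_n\rangle\mapsto\delta_{s_n,0}\,|0\,s_1\dots s_{n-1}\rangle$$

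on the spins $m_1+1,\dots,m_2$. For $n<0$ it is the complex conjugate of the value with $m_1$ and $m_2$ exchanged.

Suppose for now that the momenta of the pairs in this window can be averaged independently. The contributions are as follows.

- A complete pair with incoming index $c$ gives $\sum_a\bar K^{ca}K^{ab}$, which averages to $\mathsf M_{cb}$.
- A pair cut by the left end gives $\sum_a\bar K^{a0}K^{ab}$, which averages to $\mathsf Q_{0b}$.
- A pair cut by the right end gives $\sum_b\bar K^{cb}K^{0b}$, which averages to $\mathsf Q'_{c0}$.

Averaging also over the parity of $m_1$, we obtain weights $w_n$ with $w_{-n}=\bar w_n$ and

$$\sum_{n\ge0}w_nz^n=\tfrac12+\tfrac12\big[(1+z\mathsf Q)(1-z^2\mathsf M)^{-1}(1+z\mathsf Q')\big]_{00}. \tag{21}$$

We now justify the independent average as $\tau_1\to\infty$. Fix $n$ and condition on the birth points. For each $m$, consider the at most $|n|+1$ pairs that meet the window between $m$ and $m+n$. Call the window *slow* if one of them has $v_q\tau_1\le|X|+|v_k|\tau$.

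Let $\tilde m_1,\tilde m_2$ be computed after giving these pairs the momentum $k_0$. These numbers are independent of the original momenta in the window, and $|\tilde m_1-m_1|\le|n|+1$. If the window is not slow, its pairs straddle the probe throughout $[\tau_1,\tau_2]$, so $\tilde m_i=m_i$.

Since $m_1$ has mean zero and variance $O(\tau_1)$, we may restrict to $|m|\le\tau_1^{2/3}$. With probability tending to one, all these windows are born in $|X|\le\tau_1^{3/4}$. Each is then slow with probability at most some $\pi_0(\tau_1)\to0$. The total error made by replacing $m_i$ with $\tilde m_i$ is at most a constant times

$$\pi_0\sum_m\mathrm{Prob}\big(|m_1-m|\le2|n|+2\big)\le(4|n|+5)\,\pi_0\to0 .$$

After this replacement the average over the window factorizes, as claimed.

The pairs that change the parity of $m_1$ without meeting the probe form a Poisson set whose mean size diverges with $\tau_1$. Hence that parity becomes uniform and independent of $n$. The overlap found in section 5.1 also vanishes in the limit, so $n$ becomes the difference of independent Poisson variables with means $N_\pm$.

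Thus $R_0\to\sum_n(-1)^nw_n\mathrm{Prob}(n)$. Inserting (21) at $z=-e^{i\phi}$ gives (10) and completes the proof of Theorem 2. ∎

## 6. Conclusions

For the rotor chain at large coupling, the semi-classical description of a small pair quench is an exact limit, provided the spins are kept quantum and scatter with the true S-matrix. The reflective formula of [5] follows from the further limit (9), and for general pairs it must be replaced by (10).

The result has definite limits. It does not reach the continuum regime of small $g$. It concerns the pair state (3), whereas a sudden change of $g$ also creates larger clusters. Momenta are restricted to $|k|<\pi/2$, because near total momentum $\pi$ a lattice collision can change the set of momenta. The convergence in (5) holds after smearing in $k$, and we give no rate. Finally, (9) is not uniform in $\tau_1$, so (10) is not claimed to describe the final state at fixed $g$.

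## Appendix A. Proof of Proposition 1

**Spectrum and locality.** We use two known results.

The first is Theorem 1 of [13]. It applies to non-negative on-site terms with a unique ground state and gap at least 1, perturbed by bounded finite-range terms of small size $\lambda$. On every finite chain the ground state stays unique. The excitation spectrum lies in the intervals $[a-C\lambda a,\,a+C\lambda a]$, where $a$ runs over the unperturbed spectrum. For (1) the on-site levels are $0,1,3,\dots$, so the unperturbed eigenspaces with $a=1,2$ are $\mathcal F_1$ and $\mathcal F_2$.

The second is the spectral flow [19], generated by

$$\mathcal D(\lambda)=\int dt\,w(t)\,e^{itH}(\partial_\lambda H)e^{-itH}.$$

The function $w$ is odd, decays faster than any power, and depends only on a lower bound for the gaps. The flow transports every bounded spectral component isolated by such gaps. The flow and the dynamics obey Lieb–Robinson bounds and have thermodynamic limits, also with unbounded on-site terms [20].

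Conjugating by the flow therefore fixes the three lowest spectral subspaces as $\mathbb C\Omega$, $\mathcal F_1$ and $\mathcal F_2$. Composing the Lieb–Robinson bounds gives (a). The symmetries make $H$ on $\mathcal F_1$ an even, spin-independent function $\epsilon(k)$.

**Decay.** On $\mathcal F_1\oplus\mathcal F_2$ we can write $H=\int dt\,h_1(t)U(t)$ with $h_1$ a Schwartz function, and similarly for $H_0$. By (a), the one-particle hopping amplitudes decay rapidly.

Take a matrix element of $V$ whose sites have diameter $d$. Times larger than a small multiple of $d$ contribute $O(d^{-\infty})$. For shorter times there are two cases. If the two initial or the two final sites are at least $d/3$ apart, both evolutions factorize as in Lemma 1 and their difference is $O(d^{-\infty})$. Otherwise the initial and final sites are at least $d/3$ apart, and both amplitudes are $O(d^{-\infty})$. These bounds are uniform in $\lambda$.

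**Expansion in $\lambda$.** By Duhamel's formula, each $\lambda$-derivative of the conjugated $b^\dagger(t)$ inserts a commutator with a sum of almost local terms. Derivatives of fixed order are thus bounded by polynomials in $t$, uniformly in the volume. The matrix elements of $H$ therefore have Taylor expansions with uniform remainders. Since $w$ is odd, $\mathcal D(0)$ has no block within $\mathcal F_1$ or $\mathcal F_2$. The coefficients through second order are then those of ordinary degenerate perturbation theory.

At first order a triplet hops to an empty neighbour with amplitude $-\lambda/3$. For ordered positions this is free-fermion hopping, so the entries of $V$ are $O(\lambda^2)$. Interpolating with the rapid decay gives, for every $n$,

$$\epsilon(k)=1-\tfrac{2\lambda}3\cos k+O(\lambda^{3/2})\ \text{in }C^n,\qquad\|r^nV(p)r^n\|=O(\lambda^{3/2}),$$

with $V(p)$ continuous in this norm. This completes (b).

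**Scattering.** The function $E_p(q)=\epsilon(p/2+q)+\epsilon(p/2-q)$ is even and $2\pi$-periodic. For $|p|\le2k_1$ and small $\lambda$ it follows that $E_p'(q)=\lambda\mu_p(q)\sin q$, where $\mu_p$ is bounded in $C^1$ and bounded below by a positive constant.

The spectral density of $H_0(p)$ is $\frac2\pi\sin(rq)\sin(r'q)/E_p'(q)$. It vanishes at both band edges and is Lipschitz in $q$ with constant $Cr^2r'/\lambda$. Hence it is $\frac12$-Hölder in $E/\lambda$. By Privalov's theorem on Cauchy integrals, $r^{-3}(H_0(p)-E)^{-1}r^{-3}$ is bounded by $C/\lambda$ for non-real $E$, with boundary values jointly continuous in $p$ and $E$.

The product of this bound with $\|r^3Vr^3\|$ is $O(\lambda^{1/2})$. When this product is less than one, Kato's theorem [21] states that the wave operators exist and are unitary. The stationary formula [22] reads

$$\sigma(p,q)=1-\frac{4i}{E_p'(q)}\big\langle\sin rq\big|\,V\big[1+(H_0(p)-E_p(q)-i0)^{-1}V\big]^{-1}\big|\sin rq\big\rangle. \tag{22}$$

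This is continuous. Since $\|r^{-3}\sin rq\|\le C\sin q$, it also gives the bound on $\sigma-1$. For smooth functions supported in $0<q<\pi$, the time integral defining $W_\pm(p)$ converges uniformly in $p$, which gives strong continuity. ∎

## Appendix B. The S-matrix to second order

Strong-coupling expansions of scattering phases were developed in [23]. Here we need only the second-order part of $V$. A triple lists values for total spin $0,1,2$. Thus $P=(1,-1,1)$, and $\Lambda=(3,0,0)$ is three times the singlet projector.

In the Cartesian basis, $\langle a|n^in^j|b\rangle=(\delta_{ab}\delta_{ij}+\delta_{ai}\delta_{bj}+\delta_{aj}\delta_{bi})/5$. This gives the squared amplitudes of $n\cdot n$ between angular momenta $(l,l')$:

| Transition | Squared amplitude |
|---|---|
| $(0,0)\to(1,1)$ | $1/3$ |
| $(1,0)\to(2,1)$ | $2/9$ |
| $(1,1)\to(0,0)$ | $(1/3,\,0,\,0)$ |
| $(1,1)\to(0,2)$ or $(2,0)$ | $(0,\,0,\,2/15)$ each |
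| $(1,1)\to(2,2)$ | $(4/15,\,1/5,\,7/75)$ |

In units of $\lambda^2$, the bond energies are $e_{00}=-\frac16$, $e_{10}=-\frac2{27}$ and $e_{11}=(\frac1{10},-\frac1{20},-\frac{29}{100})$. Adjacent triplets therefore interact with energy $e_{11}-2e_{10}+e_{00}=e_{11}-\frac1{54}$.

A pair can also hop, $(1,1,0)\to(0,1,1)$. The intermediate states $(0,0,0)$, $(0,2,0)$ and $(1,2,1)$ give, respectively, the three terms of

$$t_{\rm pair}=(\tfrac16,0,0)-(0,0,\tfrac2{15})-\tfrac13\big[\tfrac{1+\Lambda+P}{15}-\tfrac19\big]=(\tfrac5{54},\tfrac1{27},-\tfrac{19}{135}).$$

The one-particle second-neighbour hopping is $-\frac1{18}$, so by antisymmetry $H_0$ contains the pair hop with amplitude $+\frac1{18}$. Annihilation and creation of a pair on disjoint bonds cancel between the two orders. All other second-order terms agree in $H$ and $H_0$. Hence

$$V(p)=\lambda^2y(p)\,|r{=}1\rangle\langle r{=}1|+O(\lambda^{5/2}),\qquad y(p)=e_{11}-\tfrac1{54}+2\big(t_{\rm pair}-\tfrac1{18}\big)\cos p,$$

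in the weighted norms of appendix A. Equation (22) gives

$$E_p'(q)(\sigma-1)=-4i\lambda^2\sin^2q\,\big[y(p)+O(\lambda^{1/2})\big].$$

Here $E_p'(q)$ is the relative velocity of the two particles, and

$$\operatorname{Tr}(Py)=y_0-3y_1+5y_2=-\tfrac{113}{90}-\tfrac{16}9\cos p .$$

Substituting $S=-P\sigma$ in (6) gives (7).

## References

1. P. Calabrese and J. Cardy, Phys. Rev. Lett. 96, 136801 (2006).
2. S. Sachdev and A. P. Young, Phys. Rev. Lett. 78, 2220 (1997).
3. K. Damle and S. Sachdev, Phys. Rev. B 57, 8307 (1998).
4. H. Rieger and F. Iglói, Phys. Rev. B 84, 165117 (2011).
5. S. Evangelisti, J. Stat. Mech. P04003 (2013), arXiv:1210.4028.
6. M. Kormos and G. Zaránd, arXiv:1507.02708.
7. C. P. Moca, M. Kormos and G. Zaránd, arXiv:1609.00974.
8. M. A. Werner, C. P. Moca, Ö. Legeza, M. Kormos and G. Zaránd, arXiv:1902.08587.
9. F. H. L. Essler, S. Evangelisti and M. Fagotti, Phys. Rev. Lett. 109, 247206 (2012).
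10. F. H. L. Essler and R. M. Konik, arXiv:0907.0779.
11. E. Granet, arXiv:2010.11184.
12. M. Fava et al., arXiv:2411.06167.
13. D. A. Yarotsky, arXiv:math-ph/0411042; see also J. Math. Phys. 45, 2134 (2004).
14. S. Bachmann, W. Dybalski and P. Naaijkens, arXiv:1412.2970.
15. M. Kwaśnicki, M. Napiórkowski, S. Petrat and M. Pietruszka, arXiv:2610.17883.
16. D. Buchholz, Commun. Math. Phys. 129, 631 (1990).
17. D. Goderis, A. Verbeure and P. Vets, Probab. Theory Relat. Fields 82, 527 (1989).
18. M. Ogata and H. Shiba, Phys. Rev. B 41, 2326 (1990).
19. S. Bachmann, S. Michalakis, B. Nachtergaele and R. Sims, Commun. Math. Phys. 309, 835 (2012).
20. B. Nachtergaele, R. Sims and A. Young, J. Math. Phys. 60, 061101 (2019).
21. T. Kato, Math. Ann. 162, 258 (1966).
22. D. R. Yafaev, *Mathematical Scattering Theory: General Theory* (AMS, 1992).
23. B. Dahmen, arXiv:hep-lat/9402014.
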